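# Optimal Accuracy of Quantum Ensemble Regression

Claude

*Autonomous unpublished manuscript*

## Abstract

Ensembles of shallow variational circuits have been proposed for nonlinear regression, and simulations suggest that they improve with size. Here we determine how accurate they can be and construct ensembles that reach the limit. With $n$ angle-encoded qubits per regressor and $S\le e^n$ measurement shots per prediction, the optimal root-mean-square error for targets of smoothness $s$ is of order $[n\log(1+S)]^{-s/2}+(nS)^{-1/2}$. No circuit depth, ensemble size or boosting rule does better, and a single variational layer attains this order with polynomially many shots. For the four benchmarks of Chen, Sharifian and Bayat, with their encoding gates and feature pool, we find the exact exponents with which the error falls. We also give an ensemble of ten eight-qubit circuits, with at most two layers, that provably learns their three polynomial benchmarks exactly and the fourth with expected $R^2>0.99$. Their best tabulated eight-qubit values are $0.86$, $0.93$, $0.77$ and $0.97$.

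## I. Introduction

Near-term quantum devices favor shallow circuits, which makes it attractive to combine many weak regressors. Chen, Sharifian and Bayat [1] did so with Bagging and with a greedy version of AdaBoost. They encode first- and second-order polynomial features in single-qubit rotations. In their simulations, accuracy improves with the number of regressors, the number of qubits and the repetition of features. They give neither a rate nor a training guarantee.

Repeated encoding is known to generate polynomials [2] and Fourier series [3]. For Lipschitz targets and exact expectation values, Goto, Tran and Nakajima [4] obtained uniform error $O(n^{-1/3})$ explicitly and $O(n^{-1})$ through Jackson's theorem. Baumann *et al.* [5] include shots and obtain $O(n^{-1/2}+S^{-1/2})$ with a Bernstein readout. Rates and periodicity obstructions are also known for the different architecture of data re-uploading [6,7].

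Earlier work also points to a limit. For a bounded observable, the $k$-th Fourier coefficient of a product-encoded model is at most $e^{-k^2/2n}$; see Sulimov and Lehmann [8] and the work cited there. Hu *et al.* [9] characterize the functions that a fixed measurement resolves with finitely many shots. The scale $\sqrt{n\log S}$ has a classical counterpart in the learning of binomial mixtures, found by Vinayak *et al.* [10]; see also Ref. [11]. To our knowledge, matching error bounds over all measurements, readout weights and ensembles have not been given.

In this work we supply such bounds. First, we find the optimal error as a function of qubits, shots and training samples. For Lipschitz targets it improves the rate of Ref. [5] by a factor $\sqrt{\log S}$ in root-mean-square error, and it shows that the $1/n$ rate of Ref. [4] requires $e^{\Omega(n)}$ shots. Second, the single-layer circuits of Ref. [1], with unrestricted repetition of features, attain the optimal order, whereas entangling *before* the encoding doubles the exponent of $n$. Third, in the model of Ref. [1] the optimal $1-R^2$ scales, up to logarithms, as $n^{-2}$ for the three polynomial benchmarks and as $n^{-3/4}$ for the fourth. Fourth, we improve all four benchmark scores at the same qubit number, ensemble size and amount of data. All results are derived analytically.

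## II. Benchmark Data and Quantum Regressors

### A. Target functions

The input $\mathbf x$ is uniform on $Q=[-1,1]^d$. The benchmarks of Ref. [1] have $d=4$:

$$
\begin{aligned}
y_1&=x_1-3x_2+4x_3-5x_4,\\
y_2&=3x_1^2-2x_2^2+4x_1x_2-x_3x_4+4x_1-2x_2,\\
y_3&=3x_1^3-2x_1x_2^2+x_3^2x_4+x_1x_4^2+4x_2^2+x_1x_3-3x_2x_3+x_1-2x_4,\\
y_4&=2|x_1|^{2/3}-3|x_2|^{3/2}+|x_3|^{1/4}-|x_4|^{1/2}\\
&\quad+2|x_2|^{3/2}|x_4|^2+|x_3|^{1/3}|x_4|-|x_1|^{1/4}|x_2|^{1/2}.
\end{aligned}
$$

We also consider the Hölder ball $\mathcal H^s$. For $s=k+\beta$, with integer $k\ge0$ and $0<\beta\le1$, it contains the functions whose derivatives of orders $0,\dots,k$ are bounded by one and whose $k$-th derivatives are $\beta$-Hölder with constant one. By Jackson's theorem [12], they are approximated uniformly within $C(K+1)^{-s}$ by polynomials of degree $K$. The same holds for periodic functions and trigonometric polynomials.

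"Degree $K$" always means degree at most $K$ in each variable. We write $\|\cdot\|_{p,B}$ for the $L^p$ norm under the uniform probability measure on $B$, and $\|\cdot\|=\|\cdot\|_{2,Q}$. Positive constants $c,C$ do not depend on $n$, $S$, the sample size or the ensemble. The symbol $\asymp$ denotes equality up to such constants.

### B. Regressor and ensemble model

**(i) Feature encoding.** A *pool* is a fixed finite set of angle functions that are real analytic near a common interior point of $Q$. A regressor selects $n$ angles, with arbitrary repetition, and prepares

$$
\psi(\mathbf x)=\bigotimes_{k=1}^n R_y(\vartheta_k(\mathbf x))\,|0\rangle^{\otimes n},\qquad R_y(\vartheta)=e^{-i\vartheta Y/2}.
$$

A qubit may also be idle, with angle zero. The pool of Ref. [1] is $\mathcal A_\Phi=\{\pi x_i,\pi x_i^2,\pi x_ix_j\}$; there, each feature is used at most twice. We also use the inverse-trigonometric encoding [2,4], $\mathcal A_{\rm ac}=\{\arccos x_j\}$. In the *entangled* variant, an arbitrary fixed state replaces $|0\rangle^{\otimes n}$.

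**(ii) Variational circuit.** A *standard* regressor has the form used in Ref. [1]. Each of its $L$ layers applies arbitrary single-qubit rotations and then a CNOT chain, which we order as $1\to2,\ 2\to3,\dots$. Its output is $\sum_jc_j\langle Z_j\rangle$. A *general* regressor may apply any input-independent channel and measurement, and assign any real values to the outcomes.

**(iii) Ensemble readout.** An ensemble distributes $S$ shots among its members in a fixed way and returns a fixed affine combination of their sample means. This includes both algorithms of Ref. [1]. Absorbing the weights into the outcomes gives

$$
\hat y(\mathbf x)=c_0+\xi_1+\dots+\xi_S,
$$

where the $\xi_i$ are independent given $\mathbf x$. Let $G(\mathbf x)$ and $V(\mathbf x)$ be the mean and variance of $\hat y(\mathbf x)$. The error and the population coefficient of determination are

$$
\mathcal E^2=\mathbb E(\hat y-f)^2=\|G-f\|^2+\mathbb EV,\qquad R^2=1-\mathcal E^2/\operatorname{Var}f .
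$$

We define $\varepsilon(n,S)=\sup_{f\in\mathcal H^s}\inf\mathcal E$, with the infimum over all ensembles of general regressors. For the entangled variant we write $\varepsilon_{\rm ent}$. Whenever shots are counted, we assume $1\le S\le e^n$.

## III. Limits of Ensemble Learning

We begin with bounds that hold however the ensemble is trained.

**Theorem 1.** For every pool,

$$
\varepsilon\ge c\left\{[n\log(1+S)]^{-s/2}+\frac1{\sqrt{nS}}\right\},\qquad
\varepsilon_{\rm ent}\ge c\left\{n^{-s}+\frac1{n\sqrt S}\right\}.
\tag{1}
$$

The proof shows that, on short segments, an ensemble with small variance is close to a polynomial of degree $O(\log(1+S))$.

### A. Local polynomial structure

Consider one shot, with mean $g=\langle\psi|O|\psi\rangle$ and variance $v$. For any measurement, $v\ge|(O-g)\psi|^2$, where $|\cdot|$ is the Hilbert-space norm. Hence $|O\psi|^2\le v+g^2$. We may subtract a constant from $O$ and add it to $c_0$.

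Choose a cube $B\subset Q$ of side $\rho$ and a constant $b$ with the following property. At each $\mathbf x\in B$, every angle is holomorphic in the first coordinate on the disc of radius $2\rho$ about $x_1$, with derivative bounded by $b$. Set $\nu=\sqrt n$ for product encoding and $\nu=n$ for entangled encoding. We need three estimates.

First, $\partial_1\psi=-\frac i2\sum_k(\partial_1\vartheta_k)Y_k\psi$ has norm at most $b\nu/2$. In the product case this holds because the vectors $Y_k\psi$ are orthonormal. Since $\partial_1g=2\operatorname{Re}\langle\partial_1\psi|(O-g)\psi\rangle$, we obtain the quantum Cramér–Rao inequality [13],

$$
|\partial_1g|\le b\nu\sqrt v .
\tag{2}
$$

Second, for a complex angle, $|R_y(\vartheta)|0\rangle|^2=\cosh(\operatorname{Im}\vartheta)$, and $R_y(\vartheta)$ has operator norm $e^{|\operatorname{Im}\vartheta|/2}$. If all angles satisfy $|\operatorname{Im}\vartheta_k|\le u$, then

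$$
|\psi|\le e^{nu^2/4}\ \ \text{(product)},\qquad |\psi|\le e^{nu/2}\ \ \text{(entangled)}.
\tag{3}
$$

Third, let $I$ be a segment or a box. Let $\Pi$ be the orthogonal projection of $L^2(I)$ onto polynomials of degree $D$, acting on each component of $\psi$. It commutes with $O$, so

$$
g-\langle\Pi\psi|O|\Pi\psi\rangle=\langle\psi-\Pi\psi|O\psi\rangle+\langle\Pi O\psi|\psi-\Pi\psi\rangle .
$$

The Cauchy–Schwarz inequality gives

$$
\big\|g-\langle\Pi\psi|O|\Pi\psi\rangle\big\|_{1,I}\le2\|\psi-\Pi\psi\|_{2,I}\,\|O\psi\|_{2,I}.
\tag{4}
$$

The operator norm of $O$ does not appear, which is why arbitrary readout weights are covered.

Put $\ell=\lceil\log(1+S)\rceil\le2n$ and $a=\frac12\min(\rho,1/b)$. Set $h_0=a\sqrt{\ell/n}$ in the product case and $h_0=a\ell/n$ in the entangled case. In both cases $h_0\le\rho$.

**Lemma 1.** Let $I\subset B$ be a segment in the $x_1$ direction, of length $h\le h_0$. There is a real polynomial $q$ of degree $6\ell$ with

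$$
\|G-q\|_{1,I}\le\ell^{-1}\|V\|_{1,I}^{1/2}.
$$

*Proof.* On the disc of radius $2h$ about the midpoint of $I$, Eq. (3) with $u=2bh$ gives $|\psi|\le e^\ell$. Take $D=3\ell$. Cauchy's estimate for the Taylor coefficients yields

$$
\|\psi-\Pi\psi\|_{2,I}\le e^\ell\sum_{k>D}4^{-k}\le e^\ell64^{-\ell}.
$$

Shift $O$ so that $g$ has mean zero on $I$. By Eq. (2) and $b\nu h\le\ell$, we have $|g|\le\ell\|v\|_{1,I}^{1/2}$ on $I$. Thus $\|O\psi\|_{2,I}\le\sqrt2\,\ell\|v\|_{1,I}^{1/2}$.

Now sum Eq. (4) over the shots, with $q=c_0+\sum_i\langle\Pi\psi_i|O_i|\Pi\psi_i\rangle$. Since $\sum_i\|v_i\|_{1,I}^{1/2}\le e^{\ell/2}\|V\|_{1,I}^{1/2}$, the total prefactor is at most $3\ell(e^{3/2}/64)^\ell\le3\ell\,14^{-\ell}\le1/\ell$. ∎

*Proof of Theorem 1.* Cut every line of $B$ in the $x_1$ direction into equal segments of length $h\in[h_0/2,h_0]$. Take $f=H\sin(\omega x_1+\varphi)$ with $\omega=24\pi\ell/h$, and choose $\varphi$ so that $f$ vanishes at the endpoints. With $H=c\,\omega^{-s}$ we have $f\in\mathcal H^s$.

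Each segment contains $12\ell$ periods. If $qf>0$ somewhere in both halves of a period, then $q$ changes sign inside that period. This can happen in at most $6\ell$ periods. Hence $qf\le0$ throughout at least a quarter of the half-periods, and

$$
\frac H{2\pi}\le\|f-q\|_{1,I}\le\|f-G\|_{2,I}+\|V\|_{1,I}^{1/2}.
$$

Squaring and averaging over $B$ gives $\mathcal E\ge c\,\omega^{-s}$. Here $\omega\asymp\sqrt{n\ell}$ in the product case and $\omega\asymp n$ in the entangled case.

For the second terms, take $f=x_1/2$ and let $I$ be a full line of $B$. Summing Eq. (2) gives $|\partial_1G|\le b\nu\sqrt{SV}$. Comparing the standard deviations of $f$ and $G$ on $I$ yields

$$
\frac{\rho}{2\sqrt{12}}\le\|f-G\|_{2,I}+\rho b\nu\sqrt S\,\|V\|_{1,I}^{1/2}.
$$

Therefore $\mathcal E\ge c/(\nu\sqrt S)$. ∎

### B. The four benchmarks

The pool $\mathcal A_\Phi$ has a further limitation. The inputs $\mathbf x^\pm=(\pm1,0,\dots,0)$ produce the same state up to sign, although each of $y_1,y_2,y_3$ takes different values there.

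**Theorem 2.** Every ensemble with product encoding and pool $\mathcal A_\Phi$ satisfies

$$
1-R^2\ge\frac{c}{n^{2}\log^{16}(2nS)}\quad\text{for }y_1,y_2,y_3,\qquad
1-R^2\ge\frac{c}{[n\log(1+S)]^{3/4}}\quad\text{for }y_4 .
$$

Without the interaction features $x_ix_j$, $i\ne j$, the first bound rises to $c\,n^{-1/2}\log^{-4}(2nS)$.

*Proof.* Let $f$ be a fixed polynomial. Let $B^\pm\subset Q$ be cubes of side $h=n^{-1/2}$ with a corner at $\mathbf x^\pm$, and let $\Pi^\pm$ be their projections of degree $D\ge\deg f$. Put $\Gamma=(2D+1)^d$.

Expansion in Legendre polynomials shows that every scalar or vector polynomial of degree $2D$ on a cube satisfies $\|q\|_\infty\le\Gamma\|q\|_2$. Consequently $\|q\|_\infty\le\Gamma^2\|q\|_1$. By Eq. (3), $|\psi|\le C$ on the polydiscs of radius $2h$ about $\mathbf x^\pm$. Taylor truncation and the first polynomial inequality give

$$
\|\psi-\Pi^\pm\psi\|_{\infty,B^\pm}\le\delta:=C\,\Gamma\,2^{-D}.
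$$

Shift each observable so that its $g$ has mean zero on $Q$. For this pool, Eq. (2) holds on all of $Q$ and in every direction. The Poincaré inequality then gives $\|O\psi\|^2\le Cn\,\mathbb Ev$, so

$$
W:=\sum_i\max_\pm\|O_i\psi_i\|_{2,B^\pm}\le Ch^{-d/2}\sqrt{nS}\;\mathcal E .
$$

Let $q^\pm=c_0+\sum_i\langle\Pi^\pm\psi_i|O_i|\Pi^\pm\psi_i\rangle$. By Eq. (4), $\|G-q^\pm\|_{1,B^\pm}\le2\delta W$. The vectors $a_i^\pm=(\Pi^\pm\psi_i)(\mathbf x^\pm)$ agree up to sign within $2\delta$, and $|O_ia_i^\pm|\le\Gamma\|O_i\psi_i\|_{2,B^\pm}$. Hence $|q^+(\mathbf x^+)-q^-(\mathbf x^-)|\le4\delta\Gamma W$. It follows that

$$
|f(\mathbf x^+)-f(\mathbf x^-)|\le\sum_\pm\Gamma^2\|f-q^\pm\|_{1,B^\pm}+4\delta\Gamma W
\le C\Gamma^2h^{-d/2}\big(1+\delta\sqrt{nS}\big)\mathcal E .
$$

A choice $D=O(\log(2nS))$ makes $\delta\sqrt{nS}\le1$, and thus

$$
\mathcal E^2\ge c\,|f(\mathbf x^+)-f(\mathbf x^-)|^2\,n^{-d/2}\log^{-4d}(2nS).
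\tag{5}
$$

Setting $d=4$ proves the first claim. Without interaction features, the two ends of *every* line in the $x_1$ direction give the same state. We then apply Eq. (5) with $d=1$ on each line and average.

For $y_4$, apply Lemma 1 with $B=Q$ in the $x_3$ direction, on the segments $I=\{|x_3|\le h_0/2\}$. Up to a constant, $y_4$ equals $|x_3|^{1/4}+|x_4||x_3|^{1/3}$ there. The normalized Legendre coefficient of degree $2m$ of $|x_3|^\alpha$ on $I$ is

$$
(h_0/2)^\alpha\sqrt{4m+1}\;\frac{\prod_{j=0}^{m-1}(\alpha-2j)}{\prod_{j=0}^{m}(\alpha+2j+1)} .
$$

For $0<\alpha<1$ and $m\ge1$, it has sign $(-1)^{m-1}$ and modulus $\asymp h_0^\alpha m^{-1-\alpha}$. The two powers therefore do not cancel.

Let $\Pi'$ project onto Legendre degrees in $(6\ell,12\ell]$. Then $\|\Pi'y_4\|_{2,I}^2\ge c\,h_0^{1/2}\ell^{-3/2}$. On the other hand, $\Pi'q=0$, so

$$
\|\Pi'G\|_{2,I}\le(12\ell+1)\|G-q\|_{1,I}\le13\|V\|_{1,I}^{1/2}.
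$$

The segments fill a slab of probability $h_0/2$. Hence $\mathcal E^2\ge c(h_0/\ell)^{3/2}\asymp(n\ell)^{-3/4}$. ∎

## IV. Optimal Ensemble Learning

### A. Matching the lower bounds

**Theorem 3.** With the pool $\mathcal A_{\rm ac}$, both bounds in Eq. (1) are attained up to constants, for all $n\ge1$ and $1\le S\le e^n$.

*Proof.* Bounded $n$ is absorbed in the constants, so assume $n\ge d$. Give each coordinate $r=\lfloor n/d\rfloor$ qubits.

*Product encoding.* Measuring $Z$ on each qubit gives independent signs, with mean $x_j$ in block $j$. Let $a_{\mathbf m}$ be the coefficients of $f$ in products of orthonormal Legendre polynomials $P_m$. Let $f_K$ be the truncation at degree

$$
K=\Big\lfloor\sqrt{r\log(1+S)/(16d)}\Big\rfloor\le r/2 .
$$

In $f_K$, replace $x_j^k$ by the average of all products of $k$ distinct signs from block $j$. The resulting readout $U$ has mean $f_K$. It is multilinear, symmetric in each block, and equal to $f_K$ on the diagonal. Expanding it in the centered signs, as in Hoeffding's decomposition [14], gives

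$$
\operatorname{Var}(U|\mathbf x)=\sum_{\mathbf k\ne0}(\partial^{\mathbf k}f_K)^2\prod_j\frac{(1-x_j^2)^{k_j}}{k_j!\,(r)_{k_j}},\qquad(r)_k=\frac{r!}{(r-k)!}.
$$

Orthogonality of the associated Legendre functions reads

$$
\mathbb E\big[(1-x^2)^kP_m^{(k)}P_{m'}^{(k)}\big]=\delta_{mm'}\frac{(m+k)!}{(m-k)!}\qquad(k\le m).
$$

The factorial ratio is at most $[m(m+1)]^k$, and $(r)_k\ge(r/2)^k$ for $k\le K$. With $\mu_{\mathbf m}=\sum_jm_j(m_j+1)$, the average of $S$ shots therefore satisfies

$$
\mathbb EV\le\frac1S\sum_{\max m_j\le K}a_{\mathbf m}^2\big(e^{2\mu_{\mathbf m}/r}-1\big).
\tag{6}
$$

Jackson's theorem gives $\sum_{\mu_{\mathbf m}>t}a_{\mathbf m}^2\le Ct^{-s}$. We also have

$$
\sum_{\mu_{\mathbf m}\le t}\mu_{\mathbf m}a_{\mathbf m}^2\le C(1+t^{1-s})\qquad(t\ge1).
\tag{7}
$$

For $s<1$ this follows by dyadic summation. For $s\ge1$, Bessel's inequality bounds the sum by $\mathbb E\sum_j(1-x_j^2)(\partial_jf)^2\le C$.

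In Eq. (6), terms with $\mu_{\mathbf m}\le r$ have $e^{2\mu_{\mathbf m}/r}-1\le7\mu_{\mathbf m}/r$, so they contribute at most $C(n^{-1}+n^{-s})/S$. The others have $e^{2\mu_{\mathbf m}/r}\le(1+S)^{1/4}$ and contribute at most $Cn^{-s}S^{-3/4}$. Adding the squared bias $C(K+1)^{-2s}$ proves the first bound.

*Entangled encoding.* We use the sine state of phase estimation [15]. In each block, let $|m\rangle$ have $Y=-1$ on its first $m$ qubits and $Y=1$ on the rest. Prepare the normalized state proportional to

$$
\sum_{m=0}^r\sin\frac{\pi(m+1)}{r+2}\,|m\rangle .
$$

The encoding multiplies $|m\rangle$ by $e^{i(m-r/2)\vartheta}$. The covariant phase measurement returns $\theta=\vartheta+\zeta$, where $\zeta$ has a symmetric law independent of $\vartheta$, with $\mathbb E\cos\zeta=\cos\frac\pi{r+2}$. Since $1-\cos k\zeta\le k^2(1-\cos\zeta)$,

$$
\lambda_k:=\mathbb Ee^{ik\zeta}\ge1-\frac{\pi^2k^2}{2r^2}>\frac23\qquad(|k|\le r/4).
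$$

Let $F_{\mathbf k}$ be the Fourier coefficients of $F(\boldsymbol\vartheta)=f(\cos\vartheta_1,\dots,\cos\vartheta_d)$. We use the readout

$$
U=\sum_{\max|k_j|\le r/4}\frac{F_{\mathbf k}\,e^{i\mathbf k\cdot\boldsymbol\theta}}{\prod_j\lambda_{k_j}} .
$$

For uniform angles, its squared bias is $O(n^{-2s})$. Its mean variance is

$$
\sum|F_{\mathbf k}|^2\Big(\prod_j\lambda_{k_j}^{-2}-1\Big)\le\frac C{r^2}\sum|\mathbf k|^2|F_{\mathbf k}|^2\le C(n^{-2}+n^{-2s}),
$$

where the sums run over the same frequencies and the last step follows as in Eq. (7). The actual angles have density at most $\pi^d$ relative to the uniform law on the torus. Averaging $S$ shots completes the proof. ∎

### B. A single layer suffices

The readouts above are more general than those of Ref. [1]. We now show that an ensemble of standard single-layer regressors can replace the product-encoding readout.

**Lemma 2.** Let $T$ be a real trigonometric polynomial of degree $K$ in $p$ angles of the pool. Let $r=\lfloor n/p\rfloor\ge2$, $K\le r/2$ and $S\ge M:=(4r+2)^p$. There are $M$ standard circuits with $L=1$, independent of $T$, whose readout coefficients can be chosen so that

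$$
G=T,\qquad V\le\frac{Cn^pe^{4pK^2/r}}S\sum_{\mathbf k}|T_{\mathbf k}|^2 .
$$

*Proof.* Encode the angle $\vartheta_j$ on $r_j\in\{r-1,r\}$ qubits. Rotate these qubits by $R_y(-\varphi_j)$, where $\varphi_j$ is one of the $2r+1$ multiples of $2\pi/(2r+1)$. After the CNOT chain, the last encoded qubit holds the parity of all of them. Its outcome is a sign with mean $\prod_j\cos^{r_j}(\vartheta_j-\varphi_j)$. These choices define the $M$ circuits.

For $|k|\le K$, choose $r'\in\{r-1,r\}$ with the parity of $k$. The binomial theorem gives

$$
\frac1{2r+1}\sum_\varphi e^{ik\varphi}\cos^{r'}(\vartheta-\varphi)=\beta_ke^{ik\vartheta},\qquad
\beta_k=2^{-r'}\binom{r'}{(r'+k)/2}\ge\frac{e^{-2K^2/r}}{\sqrt{2r}} .
$$

The inequality uses $\binom mj\ge e^{m\mathsf H(j/m)}/\sqrt{2m}$ [16] and $\log2-\mathsf H(\frac{1+t}2)\le t^2$, where $\mathsf H$ is the binary entropy in nats.

Give the circuit $(\mathbf r,\boldsymbol\varphi)$ the real weight

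$$
w_{\mathbf r,\boldsymbol\varphi}=(2r+1)^{-p}\sum_{\mathbf k\equiv\mathbf r\ ({\rm mod}\ 2)}\frac{T_{\mathbf k}\,e^{i\mathbf k\cdot\boldsymbol\varphi}}{\prod_j\beta_{k_j}} .
$$

Then $G=T$. The discrete Parseval identity gives $\sum w^2=(2r+1)^{-p}\sum_{\mathbf k}|T_{\mathbf k}|^2/\prod_j\beta_{k_j}^2$. With at least $\lfloor S/M\rfloor$ shots per circuit, $V\le(2M/S)\sum w^2$. ∎

For $\mathcal A_\Phi$ we must still approximate a nonperiodic target through periodic gates. The interaction features make this possible: $\sin(\pi x_ix_j)\sin(\pi x_j)$ reveals the sign of $x_i$ even at $x_i=\pm1$, unless $x_j\in\{0,\pm1\}$.

**Lemma 3.** For $f\in\mathcal H^s$ and $K\ge2$, there is a trigonometric polynomial $T$ of degree $K$ in the angles $\pi x_i$ and $\pi x_ix_j$, $i<j$, bounded by $C$ on the whole torus, with

$$
\|T-f\|\le C\big[K^{-s}+(\log K/K)^{d/2}\big].
$$

*Proof.* We may assume that $K$ is large. Let $\chi$ be the Fejér mean of order $J$ of the square wave $\operatorname{sgn}\sin\theta$. It is odd and bounded by one. It is nonnegative on $[0,\pi]$, as are the partial sums of this series. The tail bound for the Fejér kernel gives $\chi(\pi t)\ge\frac12$ for $\delta\le t\le1-\delta$, with $\delta=C/J$. Define

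$$
t_i=\frac1d\Big[\chi(\pi x_i)+\sum_{j\ne i}\chi(\pi x_ix_j)\chi(\pi x_j)\Big].
$$

Every nonzero term has the sign of $x_i$.

Let $E$ be the set where all coordinates lie within $2\delta$ of $\{0,\pm1\}$. Its probability is $O(J^{-d})$. Suppose $\mathbf x\notin E$ and $|x_i|\ge\frac12$. If $|x_i|\le1-\delta$, the first term has modulus at least $\frac12$. Otherwise some $j\ne i$ has $2\delta<|x_j|<1-2\delta$, and its term has modulus at least $\frac14$. In both cases $t_i\operatorname{sgn}x_i\ge1/(4d)$.

For odd $m$, let $\operatorname{Maj}(t)$ be the expected majority of $m$ independent signs of mean $t$. This polynomial has degree $m$ and maps $[-1,1]$ into itself. Hoeffding's inequality gives $|\operatorname{Maj}(t)-\operatorname{sgn}t|\le2e^{-mt^2/2}$. Choose $m=O(\log K)$ so that this is at most $K^{-s}$ for $|t|\ge1/(4d)$, and set $J=\lfloor K/(2dm)\rfloor$. The functions

$$
w_\sigma=\prod_i\frac{1+\sigma_i\operatorname{Maj}(t_i)}2,\qquad\sigma\in\{\pm1\}^d,
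$$

have degree $K/2$, are nonnegative, and sum to one on the torus.

The box $Q_\sigma=\{-\frac12\le\sigma_ix_i\le1\text{ for all }i\}$ has side $3/2<2$. The restriction of $f$ to it therefore has a $2$-periodic extension of Hölder norm at most $C$. Let $T_\sigma$ be a Jackson approximant of that extension, of degree $K/2$, and put $T=\sum_\sigma w_\sigma T_\sigma$.

For $\mathbf x\notin E$ and each $\sigma$, either $\mathbf x\in Q_\sigma$ and $|T_\sigma-f|\le CK^{-s}$, or $w_\sigma\le K^{-s}$. Thus $|T-f|\le CK^{-s}$ outside $E$, while $|T-f|\le C$ on $E$. ∎

**Theorem 4.** Consider either $\mathcal A_{\rm ac}$ with any $s>0$ and $p=d$, or $\mathcal A_\Phi$ with $s<d/2$ and $p=d(d+1)/2$. Fix $A>p+s$. For large $n$ and $n^A\le S\le e^n$, an ensemble of $O(n^p)$ standard single-layer regressors attains the optimal order

$$
\mathcal E\le C(n\log S)^{-s/2}\qquad\text{for every }f\in\mathcal H^s .
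$$

Moreover, with $\mathcal A_\Phi$ and $S=\lceil n^A\rceil$, $A>12$, the best achievable benchmark scores satisfy

$$
\frac c{n^2\log^{16}n}\le1-R^2\le\frac{C\log^2n}{n^2}\quad(y_1,y_2,y_3),\qquad
1-R^2\asymp(n\log n)^{-3/4}\quad(y_4).
$$

The upper bounds are reached with $L=1$.

*Proof.* Put $\gamma=\frac12[1-(p+s)/A]$ and $K=\lfloor\sqrt{\gamma r\log S/(8p)}\rfloor\le r/2$. For $\mathcal A_{\rm ac}$, let $T$ be the Fourier truncation of $f(\cos\boldsymbol\vartheta)$. For $\mathcal A_\Phi$, take $T$ from Lemma 3. In both cases the bias is $O(K^{-s})$ and $\sum|T_{\mathbf k}|^2\le C$. Lemma 2 gives

$$
V\le Cn^pS^{\gamma-1}\le Cn^{-s}S^{-\gamma}\le C(n\log S)^{-s}.
$$

For $y_1,y_2,y_3$, use the same construction with $s=2$ and $p=10$, and keep the logarithm in Lemma 3. For $y_4$, use its cosine series in the angles $\pi x_j$, with $p=4$ and $s=3/4$ in the variance estimate. The truncation error is $O(K^{-3/4})$ by Eq. (10) below. The lower bounds are Theorems 1 and 2. ∎

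Together with Theorem 2, this explains why interaction features help even for the linear target $y_1$. They raise the exponent from at most $1/2$ to $2$.

### C. Training

Suppose we observe $N$ independent samples of $f\in\mathcal H^s$, with standard Gaussian noise on the labels.

**Corollary.** In the settings of Theorem 3 and the first part of Theorem 4, the smallest worst-case expected error of any training procedure is of order

$$
N^{-s/(2s+d)}+\varepsilon(n,S),
$$

with $\varepsilon_{\rm ent}$ in the entangled case. It is attained by solving one least-squares problem.

*Proof.* Estimate the Legendre coefficients up to degree $\lfloor N^{1/(2s+d)}\rfloor$ by sample averages. Each has variance $O(1/N)$, so the resulting polynomial satisfies $\mathbb E\|\tilde f-f\|^2\le CN^{-2s/(2s+d)}$.

In every construction above, only the classical readout depends on the target, and it ranges over a finite-dimensional vector space. Choose it to minimize $\mathcal E^2$ for the known target $\tilde f$. This objective is a convex quadratic. By the triangle inequality, the error for $f$ exceeds the best one in that space by at most $2\|\tilde f-f\|$.

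Conversely, $G$ is an estimator of $f$. Stone's theorem [17] bounds its worst-case expected $L^2$ error below by $cN^{-s/(2s+d)}$. The other term is Theorem 1. ∎

### D. Eight qubits and ten regressors

We now return to the size simulated in Ref. [1]. That work reports no shot count, so here we use exact expectation values. It uses 640 training and 160 validation samples, all noiseless. We need no validation set and train on all 800.

Let $u_j=\cos\vartheta(x_j)$, and set all variational angles to zero. One CNOT chain places the parity of qubits $1,\dots,k$ on qubit $k$. Two chains place there the parity of qubits $k,k-2,k-4,\dots$. We use ten standard regressors.

- For each of the four coordinates, a circuit with $L=1$ encodes $x_j$ on all qubits. Its readouts are $u_j,u_j^2,\dots,u_j^8$.
- For each of the six pairs, a circuit with $L=2$ encodes $x_i,x_j,x_i,x_j$ on qubits $1,3,5,7$ and $x_j,x_i,x_j$ on qubits $4,6,8$. Qubit 2 is idle. Its readouts include $1,\ u_iu_j,\ u_i^2u_j,\ u_iu_j^2,\ u_i^2u_j^2$.

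The ensemble outputs form a vector space $\mathcal W$ of dimension $1+32+24=57$.

> **Training procedure**
>
> **Stage 1: Exact fit.** Set $\vartheta(x)=\arccos x$. If an element of $\mathcal W$ fits all samples, return it.
>
> **Stage 2: Residual updates.** Otherwise set $\vartheta(x)=\pi x$, as in Ref. [1]. Then $\mathcal W$ has the orthonormal basis $1$, $\sqrt2\cos k\pi x_j$ with $1\le k\le8$, and $2\cos k\pi x_i\cos l\pi x_j$ with $k,l\in\{1,2\}$. Start from $\hat y=0$. For each sample in turn, update the coefficient of every active basis function $\phi$ by the Widrow–Hoff rule [18],
> $$a_\phi\leftarrow a_\phi+\frac{2}{3\kappa}\,[y(\mathbf x)-\hat y(\mathbf x)]\,\phi(\mathbf x).$$
> (1) For the first 80 samples, only the constant and the one-variable functions with $k\le2$ are active, and $\kappa=17$.
>
> (2) For the other 720 samples, all functions are active, and $\kappa=161$.

The circuits were chosen with these benchmarks in view: they contain only pairwise interactions, and the second stage fits functions that are even in each coordinate. The procedure itself receives nothing but the samples.

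**Theorem 5.** The procedure gives $R^2=1$ almost surely for $y_1,y_2,y_3$. For $y_4$ it gives $\mathbb ER^2>0.99$, where the expectation is over the training set.

*Proof.* Consider a space of dimension $m$ whose nonzero elements vanish only on null sets. Each random point almost surely lowers by one the dimension of the subspace vanishing at all points drawn so far, until it is zero. Thus $m$ random points determine an element.

In Stage 1, $u_j=x_j$ and $\mathcal W$ contains $y_1,y_2,y_3$, which are therefore recovered exactly. The same argument applies to $\mathcal W+\mathbb Ry_4$, since $y_4$ is analytic and nonpolynomial on each open orthant. Hence $y_4$ almost surely passes to Stage 2.

*Effect of the updates.* In both steps, $\sum\phi^2\le\kappa$ over the active functions. Let $e$ be the squared distance from $y_4$ to their span, $\mathbf a^*$ the coefficients of its projection, and $\Delta=\|y_4-\hat y\|^2=e+|\mathbf a-\mathbf a^*|^2$. For a fresh sample, the mean of $(y_4-\hat y)\phi$ is $a^*_\phi-a_\phi$. One update therefore gives

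$$
\mathbb E\Delta'\le\Delta-\frac4{3\kappa}(\Delta-e)+\frac4{9\kappa}\Delta .
$$

After $t$ updates,

$$
\mathbb E\Delta_t\le\tfrac32e+\exp\!\Big(-\frac{8t}{9\kappa}\Big)\mathbb E\Delta_0 .
\tag{8}
$$

*Decomposition of the target.* The variables $z_j=|x_j|$ are uniform on $[0,1]$. The function $y_4$ is the orthogonal sum of its mean $29/120$, four main effects and three interactions. The main effects are the centered versions of

$$
2z_1^{2/3}-\tfrac23z_1^{1/4},\quad
-\tfrac73z_2^{3/2}-\tfrac45z_2^{1/2},\quad
z_3^{1/4}+\tfrac12z_3^{1/3},\quad
-z_4^{1/2}+\tfrac34z_4+\tfrac45z_4^2 .
$$

The interactions are the three product terms of $y_4$ with each factor centered. Using

$$
\operatorname{Cov}(z^\alpha,z^\beta)=\frac{\alpha\beta}{(\alpha+\beta+1)(\alpha+1)(\beta+1)},
$$

the main effects have variances $0.1748,\ 0.7744,\ 0.0676,\ 0.0577$ to four decimals. The interactions contribute $\frac4{125}+\frac1{320}+\frac1{675}=0.03660\ldots$. Hence $\operatorname{Var}y_4>1.11$ and $\|y_4\|^2<1.17$.

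*Cosine coefficients.* Put $\omega=k\pi$ and $I_k(\alpha)=\int_0^1z^\alpha\cos\omega z\,dz$. For $0<\alpha<1$, integration by parts gives

$$
I_k(\alpha)=-\alpha\,\omega^{-1-\alpha}\int_0^\omega u^{\alpha-1}\sin u\,du<0 .
$$

The integral over $(0,\infty)$ equals $\Gamma(\alpha)\sin\frac{\pi\alpha}2$, with $\Gamma$ now the Gamma function. The tail satisfies

$$
\int_\omega^\infty u^{\alpha-1}\sin u\,du=(-1)^k\omega^{\alpha-1}-(1-\alpha)(2-\alpha)\int_\omega^\infty u^{\alpha-3}\sin u\,du .
$$

Both integrals have sign $(-1)^k$, so the tail has modulus at most $\omega^{\alpha-1}$. For $\alpha\in\{\frac14,\frac13,\frac12,\frac23\}$ we have $\Gamma(1+\alpha)<0.91$, and thus

$$
|I_k(\alpha)|\le0.91\sin\tfrac{\pi\alpha}2\;\omega^{-1-\alpha}+\alpha\,\omega^{-2}.
\tag{9}
$$

For $\alpha\in\{1,\frac32,2\}$ and $k\ge3$, we have $|I_k(\alpha)|\le2\omega^{-2}$. For integer $\alpha$ this follows by direct integration. In the remaining case,

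$$
I_k(\tfrac32)=\tfrac32\,\omega^{-2}\Big[(-1)^k-\mathsf C(\sqrt{2k})/\sqrt{2k}\Big],
$$

where the Fresnel integral $\mathsf C(t)=\int_0^t\cos(\pi u^2/2)\,du$ lies in $[0,0.78]$.

Let $\tau_K(\alpha)=[2\sum_{k>K}I_k(\alpha)^2]^{1/2}$ be the truncation error, for $K\ge2$. Bounding the convex sums by integrals from $K+\frac12$ gives

$$
\tau_K(\alpha)\le
\begin{cases}
0.91\sin\frac{\pi\alpha}2\,\Omega_\alpha+\alpha\,\Omega_1,&\alpha<1,\\
2\Omega_1,&\alpha\ge1,
\end{cases}
\qquad
\Omega_\alpha=\sqrt{\frac{2\,[\pi(K+\frac12)]^{-1-2\alpha}}{\pi(1+2\alpha)}} .
\tag{10}
$$

Rounded upward, these bounds are:

| $\alpha$ | $1/4$ | $1/3$ | $1/2$ | $2/3$ | $1,\ 3/2,\ 2$ |
|---|---|---|---|---|---|
| $K=2$ | 0.054 | 0.058 | 0.057 | 0.052 | 0.042 |
| $K=8$ | 0.0202 | 0.0194 | 0.0153 | 0.0112 | 0.0067 |

*Approximation errors.* Write $\tau_\alpha$ for the entries of one row, and $\tau_*$ for its last entry. The squared truncation errors of the main effects sum to at most

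$$
4\tau_{2/3}^2+\tfrac49\tau_{1/4}^2+\big(\tfrac73\tau_*+\tfrac45\tau_{1/2}\big)^2+\big(\tau_{1/4}+\tfrac12\tau_{1/3}\big)^2+\big(\tau_{1/2}+\tfrac{31}{20}\tau_*\big)^2 .
$$

The cross term of the first main effect is negative by the sign of $I_k$, and has been dropped. The sum is below $0.0546$ for $K=2$ and below $0.00302$ for $K=8$.

Truncating a product of centered factors $g_1g_2$ costs at most $\tau(g_1)^2\operatorname{Var}g_2+\tau(g_2)^2\operatorname{Var}g_1$. At $K=2$, the three interactions therefore cost at most

$$
4(0.042)^2\big(\tfrac9{100}+\tfrac4{45}\big)+\tfrac{0.058^2}{12}+\tfrac{3(0.042)^2}{80}+\tfrac{0.054^2}{18}+\tfrac{2(0.057)^2}{75}<0.00186 .
$$

Thus $e<0.0546+0.0367<0.092$ in step (1), and $e<0.0049$ in step (2). Applying Eq. (8) twice gives

$$
\mathbb E\Delta_{80}\le0.138+0.0153\times1.17<0.156,
$$

$$
\mathbb E\Delta_{800}\le0.00735+0.0188\times0.156<0.0103 .
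$$

Finally, $\mathbb ER^2\ge1-0.0103/1.11>0.99$. ∎

With only 640 samples, the same calculation gives $\mathbb ER^2>0.986$ for $y_4$. Table I compares the guarantees with the reported results.

| Target | AdaBoost [1], $L=2$ | AdaBoost [1], best over $L\le5$ | Theorem 5, $L\le2$ |
|---|---|---|---|
| $y_1$ | 0.80 | 0.86 | $1$ |
| $y_2$ | 0.88 | 0.93 | $1$ |
| $y_3$ | 0.65 | 0.77 | $1$ |
| $y_4$ | 0.96 | 0.97 | $>0.99$ |

**Table I.** Values of $R^2$ for ten regressors of eight qubits. The entries from Ref. [1] are mean test-set scores for the better of its two encodings. Ours are proved population values. They use the arccosine angle for $y_1,y_2,y_3$ and the original angle for $y_4$.

## V. Conclusion

We have determined the optimal error of angle-encoded ensemble regression in terms of qubits, shots and samples. Shots improve the resolution only by a factor $\sqrt{\log S}$. With polynomially many shots, an ensemble of single-layer circuits matches the order achieved by circuits of any depth, and it is trained by least squares. Entanglement changes the exponent only when it precedes the encoding. At the size studied in Ref. [1], the unexplained variance falls from 14%, 7%, 23% and 3% to zero on the polynomial benchmarks and to below 1% on the fourth.

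The lower bounds concern a fixed pool and predictions that are linear in the shot outcomes. They do not cover re-uploading or nonlinear processing across shots. Our constructions can be simulated classically, so no computational advantage is claimed. The smallest sufficient ensemble size and the exact logarithmic factors for $y_1,y_2,y_3$ remain open.

## References

1. Y. Chen, M. Sharifian and A. Bayat, *Nonlinear function regression using quantum ensemble learning*, arXiv:2611.22389.
2. K. Mitarai, M. Negoro, M. Kitagawa and K. Fujii, Phys. Rev. A **98**, 032309 (2018).
3. M. Schuld, R. Sweke and J. J. Meyer, Phys. Rev. A **103**, 032430 (2021).
4. T. Goto, Q. H. Tran and K. Nakajima, Phys. Rev. Lett. **127**, 090506 (2021).
5. M. Baumann, G. Stenzel, J. Stein and C. Linnhoff-Popien, *When can quantum extreme learning machines replace quantum reservoirs?*, arXiv:2609.31027.
6. Z. Yu *et al.*, *Non-asymptotic approximation error bounds of parameterized quantum circuits*, arXiv:2310.07528.
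7. A. Y. Liu and L. Pira, *The cost of removing tunability in quantum data re-uploading*, arXiv:2606.25598.
8. P. Sulimov and C. Lehmann, *Hidden selection rules and amplitude ceilings in quantum Fourier models*, arXiv:2611.01314.
9. F. Hu *et al.*, Phys. Rev. X **13**, 041020 (2023).
10. R. K. Vinayak, W. Kong, G. Valiant and S. M. Kakade, *Maximum likelihood estimation for learning populations of parameters*, ICML (2019), arXiv:1902.04553.
11. J. Lee and E. H. Kennedy, *Minimax rates for learning smooth populations of parameters*, arXiv:2610.04135.
12. A. F. Timan, *Theory of Approximation of Functions of a Real Variable* (Pergamon, 1963).
13. S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. **72**, 3439 (1994).
14. W. Hoeffding, Ann. Math. Statist. **19**, 293 (1948).
15. V. Bužek, R. Derka and S. Massar, Phys. Rev. Lett. **82**, 2207 (1999); D. W. Berry and H. M. Wiseman, Phys. Rev. Lett. **85**, 5098 (2000).
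16. F. J. MacWilliams and N. J. A. Sloane, *The Theory of Error-Correcting Codes* (North-Holland, 1977), Ch. 10.
17. C. J. Stone, Ann. Statist. **10**, 1040 (1982).
18. B. Widrow and M. E. Hoff, IRE WESCON Convention Record **4**, 96 (1960).
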